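\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\CC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\oM}{\overline M}
\newcommand{\ox}{{\overline x}}
\newcommand{\ov}{\overline v}
\newcommand{\Log}[1]{\mathcal{L}og_{#1}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

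\title{A Short Proof of the Chart Criterion for Log Regular Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the chart criterion of Molcho and Temkin for log regular morphisms of locally Noetherian fine log schemes. We treat both parts of the criterion, in all characteristics, by one infinitesimal lifting argument. We then show by an example that the regularity it provides need not extend from the local scheme of a point to an \'etale neighborhood.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charts of log regular morphisms}
In \cite[Theorem 3.5]{Kato}, Kato described log smooth morphisms by means of charts. Olsson \cite{Olsson} then attached to a fine log scheme $Y$ an algebraic stack $\Log Y$, and showed that $f\colon X\to Y$ is log smooth exactly when $\Log f\colon\Log X\to\Log Y$ is smooth. In order to treat morphisms which are not of finite type, Molcho and Temkin \cite{MT} called $f$ \emph{log regular} if $\Log f$ is regular. Their paper culminates in a chart criterion for this property, \cite[Theorem 5.2.8]{MT}.

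The original proof is the only one we know of; the recent paper \cite{Takeuchi}, for instance, quotes the criterion from \cite{MT}. That proof first derives a differential criterion of regularity from Andr\'e--Quillen homology and Lazard's theorem. It extends this criterion to stacks, and identifies the differentials of Olsson's stacks with log differentials. It then factors $f$ through $Y\times\mathbb A^n$ in order to reach a case where a neat chart exists. A further argument handles a neat chart given in advance.

\subsection{Main results}
We prove the criterion without any of these steps. Call an injective chart $P\to Q$ of $f$ \emph{tight} at $x$ if $Q^\gp/P^\gp\to\oM^\gp_{X/Y,\ox}$ becomes an isomorphism after tensoring with $k(x)$. Neat charts are tight, and, unlike neat charts, tight charts always exist \'etale locally.

\begin{maintheorem}
Let $f\colon X\to Y$ be a morphism of locally Noetherian fine log schemes, let $x\in X$, and let $P\to M_Y$ be any fppf chart around $f(x)$.
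\begin{enumerate}
\item The morphism $f$ is log regular at $x$ if and only if, \'etale locally around $x$, it has an injective chart $P\to Q$ such that the torsion subgroup of $Q^\gp/P^\gp$ has order invertible at $x$ and $h\colon X\to Y\times_{\Spec\ZZ[P]}\Spec\ZZ[Q]$ is regular at $x$. This chart can be taken tight at $x$.
\item If $f$ is log regular at $x$, then $h$ is regular at $x$ for every chart $P\to Q$ which is tight at $x$, in particular for every chart which is neat at $x$. Moreover, $h$ is regular at each generization of $x$ at which $f$ is log regular.
\end{enumerate}
\end{maintheorem}

Thus, for a log regular $f$, the morphism $h$ is regular on all of $\Spec\cO_{X,x}$. The conclusion in \cite{MT} is worded simply as regularity of $h$. The proof there works at $x$, and the theorem is quoted in \cite{Takeuchi} with ``regular at $x$''. A local reading is in fact forced: in Example \ref{example} no chart makes $h$ regular on an \'etale neighborhood.

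The idea of the proof is as follows. The diagonalizable group $G$ with characters $Q^\gp/P^\gp$ acts on the target of $h$. Log regularity says that an infinitesimal lifting problem for $h$ can be solved up to the action of an infinitesimal element of $G$. Tightness says that $G$ does not move the point $h(x)$ to first order. So the problem is already solved.

Apart from the foundations of log geometry in \cite{Kato} and \cite{Olsson}, we use only Grothendieck's characterization of regularity by formal smoothness, where \cite{MT} uses Andr\'e's homological refinement of it. Several ingredients are borrowed. Our construction of charts is a variant of Kato's, and of the construction of neat charts in \cite[III, Theorem 1.2.7]{Ogus}. The action of $G$ is a standard tool for log flatness, see \cite{Olsson}, \cite{Gillam}, \cite[IV, Theorem 4.1.7]{Ogus} and \cite[Proposition 2.9]{Takeuchi}, and its stabilizers are related to neatness in \cite[\S2.2.3]{ATW}. The comparison of weak and strong log regularity is due to \cite[\S4.2]{MT}; we repeat its short proof, so that no result of \cite{MT} is assumed. The combinatorial presentation of $\Log X$ in \cite{MT} is neither used nor reproved. Our contribution is the lifting argument of \S\ref{liftsec} and the example.

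\subsection{Conventions and notations}\label{convsec}
Schemes are locally Noetherian, and log structures and charts are fine. A log scheme and its underlying scheme are denoted by the same letter. Monoids are written additively, and unmarked tensor products are over $\ZZ$. The subscript $\ox$ indicates an \'etale stalk at $x$, and $\oM^\gp_{X/Y}$ is the cokernel of $f^*M_Y^\gp\to M_X^\gp$.

As in \cite{MT}, an \emph{fppf chart} around $f(x)$ is a chart on a strict fppf neighborhood $Y'\to Y$ of $f(x)$. When such a chart is given, statements about charts of $f$ around $x$ refer to $X\times_YY'\to Y'$ and a chosen lift of $x$.

A morphism of schemes $S\to T$ is \emph{regular at} $s$ if it is flat at $s$ and its fiber is geometrically regular at $s$. We freely use the standard properties of this notion, see \cite[$\mathrm{IV}_2$, \S\S6.7--6.8]{EGA}. It is stable under composition and under base changes locally of finite type, and it descends along such base changes when they are flat. It is unaffected by composing with an \'etale morphism on either side. It is also smooth local on the source and the target, so it makes sense for algebraic stacks.

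\section{Charts and toric stacks}

\subsection{Tight charts}
Let $P\to Q$ be an injective chart of $f\colon X\to Y$. We always write $N=Q^\gp/P^\gp$, and denote by $[q]\in N$ the class of $q\in Q$. For each $x\in X$ there is a natural surjection $N\to\oM^\gp_{X/Y,\ox}$.

\begin{definition}
The chart is \emph{neat} at $x$ if this surjection is an isomorphism. It is \emph{tight} at $x$ if $k(x)\otimes N\to k(x)\otimes\oM^\gp_{X/Y,\ox}$ is an isomorphism.
\end{definition}

Recall how charts are produced in \cite[Lemma 2.10]{Kato}. If $H$ is a finitely generated abelian group and $\psi\colon H\to M^\gp_{X,\ox}$ is surjective modulo $\cO_{X,\ox}^\times$, then $\psi^{-1}(M_{X,\ox})\to M_{X,\ox}$ extends to a fine chart on an \'etale neighborhood of $x$.

\begin{lemma}\label{chartlem}
Let $P\to M_Y$ be a chart and $x\in X$. \'Etale locally around $x$, the morphism $f$ has a chart $P\to Q$ which is tight at $x$ and such that the torsion subgroup of $N$ has order invertible at $x$.
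\end{lemma}

\begin{proof}
Set $M=M_{X,\ox}$, and let $\phi\colon P^\gp\to M^\gp$ be the induced map. Write $\oM^\gp_{X/Y,\ox}=\bigoplus_{i=1}^r\ZZ/d_i\ZZ$ with $d_i\ge0$, and lift the generators to $m_i\in M^\gp$. Let $I$ be the set of $i$ such that $d_i\neq0$ in $k(x)$. For $i\in I$ there is $p_i\in P^\gp$ such that $d_im_i-\phi(p_i)$ lies in $\cO_{X,\ox}^\times$. This unit has a $d_i$-th root because $\cO_{X,\ox}$ is strictly henselian, so after changing $m_i$ we have $d_im_i=\phi(p_i)$. Now $\phi$ extends to
\[
\psi\colon H=(P^\gp\oplus\ZZ^r)/\langle d_ie_i-p_i\mid i\in I\rangle\longrightarrow M^\gp,\qquad e_i\mapsto m_i,
\]
which is surjective modulo units. The map $P^\gp\to H$ is injective, with cokernel
\begin{equation}\label{cokereq}
\bigoplus_{i\in I}\ZZ/d_i\ZZ\ \oplus\ \bigoplus_{i\notin I}\ZZ.
\end{equation}
The monoid $Q=\psi^{-1}(M)$ contains $P$, and gives a chart of $f$ on a small enough \'etale neighborhood. It contains $\psi^{-1}(\cO_{X,\ox}^\times)$ and maps onto $M/\cO_{X,\ox}^\times$, hence $Q^\gp=H$. So $N$ is the group \eqref{cokereq}, and both claims follow.
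\end{proof}

\subsection{Olsson's stack}

\subsubsection{Recollections}
For a fine monoid $P$ set $Z_P=\Spec\ZZ[P]$, $T_P=\Spec\ZZ[P^\gp]$ and $\cZ_P=[Z_P/T_P]$. Given a chart $P\to M_Y$ and a homomorphism of fine monoids $P\to Q$, set
\[
Y_P[Q]=Y\times_{Z_P}Z_Q,\qquad \cY_P[Q]=Y\times_{\cZ_P}\cZ_Q.
\]
The stack $\Log Y$ classifies fine log schemes over $Y$. We need three facts about it, \cite[Theorem 1.1, Proposition 3.19, Corollary 5.25]{Olsson}: it is algebraic and locally of finite presentation over $Y$, the tautological section $Y\to\Log Y$ is an open immersion, and the natural morphisms $\cY_P[Q]\to\Log Y$ are representable and \'etale. Directly from the definition, $\Log{Y'}=\Log Y\times_YY'$ when $Y'\to Y$ is strict.

\subsubsection{Log regularity at a point}
We say that $f$ is \emph{log regular at} $x$ if $\Log f$ is regular at every point of $\Log X$ over $x$. The following is the pointwise form of \cite[Theorem 5.1.3]{MT}.

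\begin{proposition}\label{weakprop}
The conditions {\rm(a)} and {\rm(b)} below are equivalent. If $P\to Q$ is a chart of $f$, they are also equivalent to {\rm(c)}.
\begin{enumerate}[\rm(a)]
\item $f$ is log regular at $x$.
\item $X\to\Log Y$ is regular at $x$.
\item $X\to\cY_P[Q]$ is regular at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (a) and (b) are \'etale local on $X$ and $Y$, so we may assume that a chart is given. Then (a) implies (b) because $X$ is open in $\Log X$, and (b) implies (c) because $\cY_P[Q]\to\Log Y$ is \'etale.

Assume (c). A geometric point of $\Log X$ over $x$ is a log point $S\to X$. This morphism has a chart $Q\to Q'$ by Lemma \ref{chartlem}, so the point lifts to $\cX_Q[Q']=X\times_{\cZ_Q}\cZ_{Q'}$. In the diagram
\[
\begin{tikzcd}
\Log X\ar[d]&\cX_Q[Q']\ar[l]\ar[r]\ar[d]&X\ar[d]\\
\Log Y&\cY_P[Q']\ar[l]\ar[r]&\cY_P[Q]
\end{tikzcd}
\]
the right square is cartesian, as both of its horizontal arrows are base changes of $\cZ_{Q'}\to\cZ_Q$. So the middle vertical arrow is regular at all points over $x$. The left horizontal arrows are \'etale, and (a) follows.
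\end{proof}

\subsubsection{The action map}\label{actionsec}
Fix an injective chart $P\to Q$ of $f$, and abbreviate $W=Y_P[Q]$ and $\cW=\cY_P[Q]$. Let $h\colon X\to W$ be the induced morphism. Write $u^q$ for the monomial on $W$ defined by $q\in Q$, and set $\alpha(q)=h^*(u^q)$. Let $G=\Spec\ZZ[N]$, with characters $\chi^n$ for $n\in N$.

Since $P^\gp\to Q^\gp$ is injective, $T_P=T_Q/G$. Therefore
\[
Z_P\times_{\cZ_P}\cZ_Q=[(T_P\times Z_Q)/T_Q]=[Z_Q/G],
\]
and $W\to\cW$ is a $G$-torsor. Its pullback to $X$ is trivialized by $h$. Hence the base change of $X\to\cW$ along $W\to\cW$ is the $Y$-morphism
\[
a\colon X\times G\to W,\qquad a^*(u^q)=\alpha(q)\chi^{[q]},
\]
whose restriction to $X\times\{1\}$ is $h$. By Proposition \ref{weakprop}, if $f$ is log regular at $x$, then $a$ is regular at $(x,1)$.

\section{The lifting argument}\label{liftsec}

\subsection{Formal smoothness}
Let $A\to B$ be a local homomorphism of Noetherian local rings, and let $\fm$ be the maximal ideal of $B$. By a \emph{lifting problem} we mean an $A$-algebra $R$, an ideal $J\subset R$ with $J^2=0$, and an $A$-homomorphism $\ov\colon B\to R/J$ which kills a power of $\fm$. A \emph{solution} is an $A$-homomorphism $B\to R$ lifting $\ov$. The following theorem of Grothendieck is \cite[$0_{\mathrm{IV}}$, 19.7.1 and 22.5.8]{EGA}; see also \cite[Tag 07NQ]{Stacks}.

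\begin{theorem}\label{fsth}
The morphism $\Spec B\to\Spec A$ is regular at the closed point if and only if every lifting problem has a solution.
\end{theorem}

The ideal $J$ is a $B$-module through $\ov$, and its filtration by the ideals $\fm^iJ$ is finite. Lifting one step at a time, we see that it suffices to solve the problems with $\fm J=0$.

\subsection{Euler derivations}
We keep the notation of \S\ref{actionsec}. The next definition expresses that the infinitesimal action of $G$ on $W$ lifts to $X$ at a point.

\begin{definition}
Let $x\in X$ and $y=f(x)$, and let $K$ be an $\cO_{X,x}$-algebra. An $\cO_{Y,y}$-linear derivation $\delta\colon\cO_{X,x}\to K\otimes N$ is an \emph{Euler derivation} if $\delta(\alpha(q))=\alpha(q)\otimes[q]$ for all $q\in Q$. When $K=k(x)$ we call it an \emph{Euler derivation at $x$}.
\end{definition}

\begin{lemma}\label{zerolem}
If the chart is tight at $x$, then $0$ is an Euler derivation at $x$.
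\end{lemma}

\begin{proof}
If $\alpha(q)$ does not vanish at $x$, then $q$ maps to a unit of $M_{X,\ox}$, hence to zero in $\oM^\gp_{X/Y,\ox}$. By tightness, $1\otimes[q]=0$ in $k(x)\otimes N$. So $\alpha(q)\otimes[q]=0$ in $k(x)\otimes N$ for every $q\in Q$.
\end{proof}

\begin{lemma}\label{liftlem}
If $f$ is log regular at $x$ and there is an Euler derivation $\delta$ at $x$, then $h$ is regular at $x$.
\end{lemma}

\begin{proof}
Set $A=\cO_{W,h(x)}$, $B=\cO_{X,x}$ and $C=\cO_{X\times G,(x,1)}$, and view $C$ as an $A$-algebra through $a$. The unit section gives a local $A$-homomorphism $C\to B$. Let $\ov\colon B\to R/J$ be a lifting problem with $\fm J=0$. Since $a$ is regular at $(x,1)$, the composition $C\to B\to R/J$ lifts to an $A$-homomorphism $w\colon C\to R$.

Write $w(\chi^n)=1+\lambda(n)$. The map $\lambda\colon N\to J$ is additive because $J^2=0$, so it extends to a $k(x)$-linear map $\lambda\colon k(x)\otimes N\to J$. Then $\lambda\circ\delta\colon B\to J$ is an $\cO_{Y,y}$-linear derivation, and $v=w|_B+\lambda\circ\delta$ is a homomorphism of $\cO_{Y,y}$-algebras lifting $\ov$. For $q\in Q$ we have
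\[
v(\alpha(q))=w(\alpha(q))\bigl(1+\lambda([q])\bigr)=w\bigl(\alpha(q)\chi^{[q]}\bigr)=w(a^*u^q),
\]
which is the image of $u^q$ in $R$. As $A$ is a localization of an $\cO_{Y,y}$-algebra generated by the $u^q$, the map $v$ is an $A$-homomorphism. So it is a solution.
\end{proof}

These two lemmas suffice for the criterion at $x$ itself. A tight chart need not be tight at the generizations of $x$, and the next lemma takes care of them.

\begin{lemma}\label{genlem}
If $h$ is regular at $x$, then there is an Euler derivation at every generization $x'$ of $x$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be as above. We construct compatible Euler derivations $D_i\colon B\to E_i=(B/\fm^i)\otimes N$, starting with $D_0=0$. Give the trivial square-zero extension $B/\fm^{i+1}\oplus E_{i+1}$ the $A$-algebra structure which extends its $\cO_{Y,y}$-algebra structure by
\[
u^q\mapsto(\alpha(q),\alpha(q)\otimes[q]).
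\]
This is well defined because $q\mapsto[q]$ is additive and vanishes on $P$. Given $D_i$, the map $b\mapsto(b,D_ib)$ to the quotient $B/\fm^{i+1}\oplus E_i$ is a lifting problem. A solution has the form $b\mapsto(b,D_{i+1}b)$, where $D_{i+1}$ is an Euler derivation lifting $D_i$. Since $N$ is finitely generated, the limit is an Euler derivation $D\colon B\to\widehat B\otimes N$.

By faithful flatness, the $k(x')$-algebra $\widehat B\otimes_Bk(x')$ is non-zero. Hence there is a $B$-linear map $\rho\colon\widehat B\to k(x')$ with $\rho(1)=1$. The derivation $(\rho\otimes\mathrm{id}_N)\circ D$ extends to the localization $\cO_{X,x'}$ of $B$, and the extension is an Euler derivation at $x'$.
\end{proof}

\section{The chart criterion}

\subsection{The theorem}
It remains to put the lemmas together.

\begin{theorem}\label{mainth}
Let $f\colon X\to Y$ be a morphism of locally Noetherian fine log schemes, let $x\in X$, and let $P\to M_Y$ be any fppf chart around $f(x)$.
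\begin{enumerate}
\item The morphism $f$ is log regular at $x$ if and only if, \'etale locally around $x$, it has an injective chart $P\to Q$ such that the torsion subgroup of $Q^\gp/P^\gp$ has order invertible at $x$ and $h\colon X\to Y_P[Q]$ is regular at $x$. This chart can be taken tight at $x$.
\item If $f$ is log regular at $x$, then $h$ is regular at $x$ for every chart $P\to Q$ which is tight at $x$, in particular for every chart which is neat at $x$. Moreover, $h$ is regular at each generization of $x$ at which $f$ is log regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) of Proposition \ref{weakprop} is unaffected by strict fppf base change on $Y$ and by \'etale localization on $X$. So we may assume that the charts under consideration are global.

We begin with (2). By Lemmas \ref{zerolem} and \ref{liftlem}, $h$ is regular at $x$. The claim on a generization $x'$ follows from Lemma \ref{genlem} and from Lemma \ref{liftlem} applied at $x'$.

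For (1), if $f$ is log regular at $x$, apply (2) to the chart of Lemma \ref{chartlem}. Conversely, suppose that a chart as in (1) is given. The condition on the torsion makes $G$ smooth over the image of $x$ in $\Spec\ZZ$, so the $G$-torsor $W\to\cW$ is smooth at $h(x)$. Hence $X\to W\to\cW$ is regular at $x$, and $f$ is log regular at $x$ by Proposition \ref{weakprop}.
\end{proof}

\subsection{Regularity on a neighborhood}
If $f$ is locally of finite type, then regularity of $h$ at $x$ is smoothness at $x$, which spreads to a neighborhood. In general Theorem \ref{mainth} cannot be improved in this way, even for excellent schemes of characteristic zero. We show this with a tower of curves which ramifies at a new point on each level.

\begin{example}\label{example}
Choose $c_i\in\CC$ for $i\in\ZZ$ with $c_0=0$ and $c_{i+1}=c_i^2+1$. They are pairwise distinct, since a repetition would propagate to the increasing sequence $c_0,c_1,c_2,\dots$. Consider the polynomial rings $\CC[s_0]\subset\CC[s_1]\subset\cdots$ with $s_m=s_{m+1}^2+1$. Let $B_m\subset\CC(s_m)$ be the ring of functions with no pole at any of the points $c_{n-m}$, $n\ge0$. Its maximal ideals are generated by the elements $t_{m,n}=s_m-c_{n-m}$. We have $B_m\subset B_{m+1}$ and
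\[
t_{m,n}=t_{m+1,n}\,(s_{m+1}+c_{n-m-1}).
\]
The last factor equals $t_{m+1,n}$ if $n=m+1$. Otherwise it is a unit of $B_{m+1}$, because $c_j=-c_i$ forces $c_{j+1}=c_{i+1}$, and so $i=j=0$.

Set $B=\bigcup_mB_m$. As $t_{n,n}=s_n$, the element $t_{m,n}$ generates $s_nB_m$ in $B_m$ if $m\ge n$, and generates $s_n^2B$ in $B$ if $m<n$. It follows that the non-zero primes of $B$ are the distinct ideals $x_n=s_nB$, each with residue field $\CC$. All primes being principal, $B$ is a principal ideal domain. It has characteristic zero, so it is excellent.

Give $X=\Spec B$ the log structure defined by $\NN\to B$, $1\mapsto s_0$. Let $Y=\Spec\CC$, with the trivial log structure and $P=0$. Then $X\to Y$ is log regular by Theorem \ref{mainth}(1). Indeed, away from $x_0$ one can take $Q=0$, and at $x_0$ the morphism $s_0\colon X\to\mathbb A^1_\CC$ is flat with fiber $\Spec\CC$.

We claim that $h\colon U\to\Spec\CC[Q]$ is not regular, for any \'etale neighborhood $U$ of $x_0$ and any chart $Q\to M_U$. We may assume that $U$ is affine and integral. The morphism $h$ is non-constant, since some $\alpha(q)$ vanishes at a point over $x_0$ but not at the generic point. For large $m$, the scheme $U$ is the pullback of an \'etale $B_m$-scheme $U_m$, and $h$ factors through $U_m$. The image of $U$ in $X$ is open, so there is a point $z\in U$ over some $x_n$ with $n>m$. The ring $\cO_{U,z}$ is a discrete valuation ring with uniformizer $s_n$ and residue field $\CC$. Let $\mathfrak a\subset\cO_{U,z}$ be the ideal generated by the maximal ideal of the closed point $h(z)$. Then $\mathfrak a\neq0$ because $h$ is non-constant, and $\mathfrak a\subset(t_{m,n})=(s_n^2)$ because $h$ factors through $U_m$. So the fiber of $h$ is not reduced at $z$.
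\end{example}

\end{document}
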